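\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\hol}{Hol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hP}{\widehat{\Phi}}

\begin{document}

\title[Holonomy and convergence of formal equivalences]
{Holonomy and convergence of formal equivalences between germs of holomorphic foliations}
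\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Abstract}

A saddle singularity of a plane holomorphic foliation is determined by its eigenvalues and the holonomy of one separatrix. We find the form that this theorem of Mattei and Moussu takes in higher dimension, where these two invariants no longer suffice.

We prove that a formal equivalence between germs of singular holomorphic foliations can be made convergent, by a correction along the leaves, as soon as it converges transversely on one transversal. The dimension, the codimension and the singular set are arbitrary, and there is no arithmetic condition.

It follows that two foliations by curves with non-nilpotent linear part are analytically equivalent whenever some formal equivalence induces a convergent conjugacy between the holonomies of a strong separatrix. The same holds for any separatrix of any foliation, for equivalences that are formal along the separatrix. As an application, we extend Poincar\'e's convergence theorem to degenerate singularities.

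\section{Introduction}

Let $\F$ be the germ of foliation by curves at the origin of $\C^{n+1}$ given by
\begin{align}\label{system}
\begin{aligned}
x'&=x+F(x,y)\\
y'&=A\cdot y+G(x,y).
\end{aligned}
\end{align}
Here $y=(y_1,\dots,y_n)$, $A$ is any $n\times n$ matrix, $F$ and $G$ are holomorphic and vanish on $S=\{y=0\}$, and $dG(0)=0$. We assume that the singular set has codimension at least two. Every singular foliation by curves with non-nilpotent linear part can be written in this way. Indeed, if an eigenvalue of largest modulus is normalized to be $1$, then no integer $k\ge2$ is an eigenvalue, and the theorem of Briot and Bouquet gives an invariant curve $S$ tangent to a corresponding eigenvector. The holonomy of the leaf $S\setminus\{0\}$ is a germ $\hol(\F)\in\diff(\C^n,0)$, defined up to conjugacy.

Rib\'on and Rosas \cite{RR} proved that every element of $\diff(\C^n,0)$ is the holonomy of such a system, with $F=0$ and with the spectrum of $A$ in the left half-plane. They point out that the converse question, whether the holonomy determines the foliation, is open for $n\geq2$. For $n=1$ it was answered by Mattei and Moussu \cite{MM} for saddles and by Martinet and Ramis \cite{MR} for saddle-nodes. Elizarov and Ilyashenko \cite{EI} and Reis \cite{Re} treated some saddles of higher dimension. The most general result we know is due to Chaves \cite{Ch}, who builds on an idea of Diaw and Loray \cite{DL}. It excludes certain resonances and it requires a holomorphic invariant hypersurface transverse to $S$.

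In general $A$ and $\hol(\F)$ do not determine even the formal class of $\F$, see Section \ref{secexample}. On the other hand, a formal equivalence that preserves $S$ always induces a formal conjugacy between the holonomies, see Section \ref{sechol}. Our first result says that the formal class and the holonomy, tied together in this way, leave room for no further invariant.

\begin{thm}\label{thmhol}
Two foliations of the form \eqref{system} are equivalent by a biholomorphism preserving $S$ if and only if there is a formal equivalence preserving $S$ whose induced conjugacy of holonomies converges.
\end{thm}

Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $A$. As in \cite{RR}, write
\[ R_{j;k}=\mu_k-j_1\mu_1-\dots-j_n\mu_n,\qquad j\in\mathbb Z_{\ge0}^n,\quad 1\le k\le n. \]
We say that $A$ has \emph{no negative resonances} if no $R_{j;k}$ with $|j|\geq1$ is a negative integer. Unlike \cite{RR}, we include the case $|j|=1$.

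\begin{cor}\label{corhol}
Suppose that $A$ has no negative resonances. Two foliations of the form \eqref{system} with matrix $A$ are equivalent by a biholomorphism preserving $S$ if and only if their holonomies are analytically conjugate.
\end{cor}

For $F=0$ this is the theorem of Chaves. In general the invariant hypersurface transverse to $S$ is only formal. It may diverge because of small divisors, or because $A$ is singular, as in Euler's system $x'=x-y$, $y'=y^2$. The corollary applies, for instance, to all singularities with a single nonzero eigenvalue, in any dimension.

The underlying phenomenon has nothing to do with linear parts or with foliations by curves. Let $\F$ and $\G$ be germs of singular holomorphic foliations of any dimension $p$ in $(\C^m,0)$, $0<p<m$, and let $\hP$ be a formal equivalence from $\F$ to $\G$. One can always make $\hP$ diverge by moving points along the leaves, so the relevant notion is the following.

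\begin{defn}
We say that $\hP$ is \emph{essentially convergent} if for every $k\ge2$ there is a formal vector field $Z$, tangent to $\G$ and of order at least $k$, such that $\exp(Z)\circ\hP$ converges.
\end{defn}

In that case every jet of $\hP$ is the jet of an analytic equivalence.

\begin{thm}\label{thmsep}
Let $S$ be any separatrix of $\F$, possibly singular, and let $\hP$ be a formal equivalence along $S$ from $\F$ to $\G$. If the induced conjugacy of holonomy representations converges, then $\hP$ is essentially convergent.
\end{thm}

The terms are defined in Section \ref{sechol}. Both theorems will be deduced from our main result. Call a holomorphic germ $\gamma\colon(\C^k,0)\to(\C^m,0)$ a \emph{transversal} of $\F$ if, for $s$ outside a proper analytic subset, $\gamma(s)$ is a regular point of $\F$ and $\gamma$ is transverse there to the leaf. Any germ of generic rank $m$ is a transversal. In codimension one, so is any non-invariant curve.

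\begin{defn}\label{deftrans}
We say that $\hP$ \emph{converges transversely} on $\gamma$ if
\[ \hP(\gamma(s))=\Gamma(s,\hat g(s)), \]
where $\hat g$ is a formal map with $\hat g(0)=0$, and $\Gamma(s,t)$ is a holomorphic germ that is tangent to $\G$ in the variables $t$. This holds in particular if $\hP\circ\gamma$ converges.
\end{defn}

\begin{thm}\label{main}
A formal equivalence between germs of singular holomorphic foliations that converges transversely on one transversal is essentially convergent.
\end{thm}

This is a counterpart, for equivalences, of the criterion in \cite{MM} for the convergence of formal first integrals. For various classes of plane foliations, results of this kind have been obtained by propagating convergence along the divisor of a reduction of singularities \cite{CM,LF,Vo}. Our proof uses no reduction of singularities. Its external ingredients are a theorem of Gabrielov and the division of power series.

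Say that $\F$ is \emph{formally rigid} if every formal equivalence from $\F$ to a holomorphic foliation is essentially convergent. Fix positive integers $w_1,\dots,w_m$ and write $t\cdot\zeta=(t^{w_1}\zeta_1,\dots,t^{w_m}\zeta_m)$. The \emph{initial part} of a vector field is its quasi-homogeneous component of lowest degree.

\begin{thm}\label{thmpsh}
Let $\F$ have dimension $p$. Let $H^1,\dots,H^r$ be initial parts of vector fields tangent to $\F$, and suppose that they span a space of dimension $p$ outside a set of codimension at least two. Then $\F$ is formally rigid, unless there is a plurisubharmonic function $u\not\equiv-\infty$ on $\C^m$ that is constant along the orbits of every $H^i$ and satisfies
\begin{equation}\label{loghom}
u(t\cdot\zeta)=u(\zeta)+\log|t|.
\end{equation}
\end{thm}

\begin{rem}
Take one linear field $H$ and all $w_i=1$. If a convex combination $\sum a_i\mu_i$ of its eigenvalues vanishes, then $u=\sum a_i\log|\ell_i|$ is such a function, where the $\ell_i$ are linear eigenfunctions. Otherwise all orbits accumulate at the origin and there is none. So Theorem \ref{thmpsh} extends the notion of Poincar\'e domain, and the orbital form of Poincar\'e's theorem, to degenerate singularities. Lombardi and Stolovitch \cite{LS} studied the conjugacy of a vector field to its initial part under a Diophantine condition. Here the higher order terms are arbitrary.
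\end{rem}

The plan of the paper is the following. Section \ref{secprel} fixes the notation and constructs flow boxes near the singular set. Section \ref{secexample} shows that the formal hypothesis in Theorem \ref{thmhol} is needed. In Section \ref{secmain} we reduce Theorem \ref{main} to Propositions \ref{proA}, \ref{proB} and \ref{proC}. The first two are proved in Section \ref{secAB}. The third is proved in Section \ref{secC}, with the Laurent series introduced in Section \ref{secseries}. Section \ref{sechol} contains the proofs of Theorems \ref{thmhol} and \ref{thmsep} and of Corollary \ref{corhol}. Theorem \ref{thmpsh} is proved in Section \ref{secappl}.

\section{Singular foliations and formal equivalences}\label{secprel}

\subsection{Notation}
Put $\OO=\C\{z_1,\dots,z_m\}$ and $\hO=\C[[z_1,\dots,z_m]]$, and let $\phi_X^t$ be the flow of a vector field $X$. A germ of foliation $\F$ of dimension $p$ and codimension $q=m-p$ is a module of vector fields $T_\F\subset\OO^m$ of rank $p$, closed under brackets, such that $\OO^m/T_\F$ has no torsion. A point is \emph{regular} if the generators of $T_\F$ span a space of dimension $p$ there. Set $\hT_\F=\hO\,T_\F$.

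A \emph{formal equivalence} from $\F$ to $\G$ is a formal diffeomorphism with $\hP_*\hT_\F=\hT_\G$. If it converges, it is an analytic equivalence, since $\hO$ is faithfully flat over $\OO$. For $k\ge2$, the elements of $\hT_\G$ of order at least $k$ form a closed pronilpotent Lie algebra. By the Campbell--Hausdorff formula, their exponentials form a closed group of formal equivalences from $\G$ to itself.

A map $\Gamma(s,t)$ is \emph{tangent to $\G$ in $t$} if $\eta(\Gamma)\,\partial_t\Gamma=0$ for every holomorphic $1$-form $\eta$ that annihilates $T_\G$. By flatness, the same then holds for the formal $1$-forms that annihilate $T_\G$. Hence formal equivalences preserve this property.

\subsection{Flow boxes near the singular set}\label{subbox}
Take $p$ elements of $T_\G$ and a nonzero $p\times p$ minor $\delta$ of the matrix $Y$ that has them as columns. Split the coordinates as $z=(z',z'')\in\C^p\times\C^q$, and the rows of $Y$ accordingly, so that $\delta=\det Y'$. With $M=Y''\adj Y'$, consider
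\[ \omega=\delta\,dz''-M\,dz', \]
which we also regard as a $q\times m$ matrix. We have $\omega Y=0$. Comparing ranks, we see that $T_\G$ and $\hT_\G$ are the kernels of $\omega$ on $\OO^m$ and $\hO^m$. If $\beta$ is a formal map along which the generators of $T_\G$ have rank $p$, we can choose $\delta$ with $\delta\circ\beta\ne0$. We then say that $\omega$ is \emph{adapted} to $\beta$.

The next lemma gives a flow box of size $|\delta(z)|^2$ around $z$, which depends holomorphically on $z$ even where $\delta$ vanishes. The rescaling is borrowed from Tougeron's implicit function theorem \cite{To}.

\begin{lem}\label{box}
There are holomorphic germs $J(z,v)\in\C^q$ and $C(z,v)\in\C^{q\times q}$ at the origin of $\C^m\times\C^m$ such that $J(z,0)=0$, $C(z,0)=\id$ and
\begin{equation}\label{dJ}
\partial_vJ(z,v)=C(z,v)\,\omega\big(z+\delta(z)^2v\big).
\end{equation}
Moreover, there is a holomorphic germ $\Theta(z,a,\iota)$ at the origin of $\C^m\times\C^p\times\C^q$, tangent to $\G$ in $a$, such that
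\begin{equation}\label{theta}
\Theta\big(z,v',J(z,v)\big)=z+\delta(z)^2v.
\end{equation}
\end{lem}

\begin{proof}
Put $w=(z'+\delta(z)^2a,\,z''+\delta(z)b)$. By Taylor's formula, $\delta(w)=\delta(z)E(z,a,b)$ with $E$ holomorphic and $E(z,0,0)=1$. For fixed $z$, the pull-back of $\omega$ by $(a,b)\mapsto w$ is
\[ \delta(z)^2E\,\big(db-E^{-1}M(w)\,da\big). \]
The system $db=E^{-1}M(w)\,da$ is integrable when $\delta(z)\neq0$, and so for all $z$ by continuity. The Frobenius theorem with parameters gives a holomorphic first integral $I(z,a,b)$ with $I(z,0,b)=b$. Then $J(z,v)=I(z,v',\delta(z)v'')$ satisfies \eqref{dJ} with $C=E^{-1}\partial_bI$. To obtain $\Theta$, solve $I(z,a,b)=\iota$ for $b$ and substitute the result in $w$.
\end{proof}

\subsection{Gabrielov's theorem}
We use the following case of \cite[Theorem 5.5]{Ga}. Other proofs are given in \cite[Theorem 1]{Iz} and \cite{BCR}.

\begin{thm}[Gabrielov]\label{gab}
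Let $(V,0)$ be an irreducible germ of analytic set, and let $\Pi\colon(\C^k,0)\to(V,0)$ be a holomorphic germ of generic rank $\dim V$. If $f$ belongs to the completion of $\OO_{V,0}$ and $f\circ\Pi$ converges, then $f\in\OO_{V,0}$.
\end{thm}

\section{Negative resonances as an obstruction to injectivity}\label{secexample}

The matrix $A=\mathrm{diag}(-1,-2)$ has exactly one negative resonance, namely $\mu_2-\mu_1=-1$. Put $X_0=x\partial_x-y_1\partial_{y_1}-2y_2\partial_{y_2}$ and
\[ X=X_0+x^3y_2^2\,\partial_{y_1},\qquad Y=X_0+y_1^2\,\partial_{y_2}. \]

\begin{pro}
The foliations defined by $X$ and $Y$ have linearly conjugate holonomies, but they are not formally equivalent.
\end{pro}

\begin{proof}
Both nonlinear terms commute with $X_0$. So the holonomies on $\{x=1\}$ are $(y_1+2\pi iy_2^2,y_2)$ and $(y_1,y_2+2\pi iy_1^2)$, and the exchange of $y_1$ and $y_2$ conjugates them.

A formal equivalence would take $X$ to $fY$ with $f$ a unit, and the traces give $f(0)=1$. Its linear part would be diagonal. For both fields, $\{x=0\}$ is the only formal invariant surface tangent to this plane, because $j_1\mu_1+j_2\mu_2\neq1$ for all $j$. On it, $X$ has a smooth invariant curve tangent to the $y_1$ axis. A curve $y_2=g(y_1)$ invariant by $Y$ would satisfy $2g-y_1g'=y_1^2$, which is impossible in degree two.
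\end{proof}

\section{Main construction}\label{secmain}

We now prove Theorem \ref{main}, assuming three propositions. We measure the displacement of $\hP$ across the leaves by a formal function $\hat\tau$, which lives on an auxiliary singular space $V$. The hypothesis gives the convergence of $\hat\tau$ on a thin part of $V$, and Gabrielov's theorem spreads it to the whole germ. It then remains to find a convergent map with the same transverse displacement.

\subsection*{Normalization}
Let $\gamma$, $\Gamma$ and $\hat g$ be as in Definition \ref{deftrans}, and put $\beta=\hP\circ\gamma$. The generators of $T_\F$ have rank $p$ along $\gamma$, so those of $T_\G$ have rank $p$ along $\beta$. Fix $\omega$ adapted to $\beta$, take $J$ from Lemma \ref{box}, and set
\[ e=\ord(\delta\circ\beta)\ge\ord\delta,\qquad L=2e+1. \]
Let $N\geq2mL$ be a large integer and let $\Phi_N$ be the $N$-jet of $\hP$. Replace $\F$, $\gamma$ and $\hP$ by $(\Phi_N)_*\F$, $\Phi_N\circ\gamma$ and $\hP\circ\Phi_N^{-1}$. This does not change $\G$, $\beta$, $\omega$ or $L$, and now
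\[ \hP=\id+\hat\xi,\qquad \ord\hat\xi>N. \]

\subsection*{The transverse displacement}
Let $V\subset\C^m\times\C^m$ be the closure of the graph
\[ V^\circ=\{(z,u)\colon \delta(z)\neq0,\ u_i=z_i^L/\delta(z)\text{ for }i=1,\dots,m\}. \]
It is the union of the components of $\{\delta u_i=z_i^L,\ i=1,\dots,m\}$ that are not contained in $\{\delta=0\}$. So it is analytic, of pure dimension $m$. Since $N\ge 2mL$, we can write $\hat\xi=\sum_iz_i^{2L}\chi_i$ with $\chi_i\in\hO^m$. Define
\[ \hat\tau(z,u)=J\Big(z,\sum_iu_i^2\chi_i(z)\Big)\in\C[[z,u]]^q. \]
On $V$ this series represents $J(z,\hat\xi/\delta^2)$. It is the coordinate of the plaque of $\G$ through $\hP(z)$, in the flow box centered at $z$.

\begin{pro}\label{proA}
There is a holomorphic germ $\Pi\colon(\C^{k+p},0)\to(V,0)$ of generic rank $m$ such that $\hat\tau\circ\Pi$ converges.
\end{pro}

\begin{pro}\label{proB}
The germ $(V,0)$ is irreducible.
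\end{pro}

\begin{pro}\label{proC}
There are constants $c$ and $N_0$, depending only on $\omega$, with the following property. If $N\ge N_0$ and $\hat\tau$ is congruent to a convergent series modulo the ideal of $V$, then there is $Z\in\hT_\G$ of order at least $(N-c-1)/2$ such that $\exp(Z)\circ\hP$ converges.
\end{pro}

\subsection*{Proof of Theorem \ref{main}}
By Propositions \ref{proA} and \ref{proB}, Theorem \ref{gab} applies to each component of $\hat\tau$. So the hypothesis of Proposition \ref{proC} holds. Its conclusion is not affected by the normalization, and $N$ can be taken as large as we wish. \qed

\section{Proof of Propositions \ref{proA} and \ref{proB}}\label{secAB}

\subsection*{Proof of Proposition \ref{proA}}
After a linear change of the variables $s$, the monomial $s_1^e$ appears in $\delta\circ\beta$. Put $\kappa(s)=(s_1,s_1s_2,\dots,s_1s_k)$. Then $\delta\circ\beta\circ\kappa$ is $s_1^e$ times a unit, and $f\circ\kappa$ is divisible by $s_1^{\ord f}$ for every series $f$.

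Choose $X_1,\dots,X_p\in T_\F$ that span $\C^m$ together with the image of $d\gamma$ at the generic point of $\gamma$. Define
\[ \pi(s,t)=\phi_{X_1}^{s_1^Nt_1}\circ\dots\circ\phi_{X_p}^{s_1^Nt_p}\big(\gamma(\kappa(s))\big). \]
This germ has generic rank $m$ and is tangent to $\F$ in $t$. Modulo $s_1^N$ we have
\[ \pi\equiv\gamma\circ\kappa\equiv\beta\circ\kappa\equiv\hP\circ\pi. \]
Hence $s_1$ divides $\pi$, and $\delta\circ\pi$ is $s_1^e$ times a unit. Since $L>e$,
\[ \Pi=\big(\pi,\ \pi_1^L/\delta(\pi),\dots,\pi_m^L/\delta(\pi)\big) \]
is a holomorphic germ into $(V,0)$, of generic rank $m$.

Let $\theta$ be some new variables. For a formal map $w(s,t,\theta)$ with $w\equiv\pi$ modulo $s_1^N$, put
\[ [w]=J\Big(\pi,\frac{w-\pi}{\delta(\pi)^2}\Big). \]
This is a formal power series, because $N>2e$, and it converges if $w$ does. By \eqref{dJ}, it does not depend on $\theta$ when $w$ is tangent to $\G$ in $\theta$. We apply this observation twice.

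First take $w=\hP(\pi(s,\theta))$. Comparing $\theta=t$ with $\theta=0$, we get
\[ \hat\tau\circ\Pi=[\hP\circ\pi]=[\beta\circ\kappa]. \]
Next let $g$ be the $N$-jet of $\hat g$, and take $w=\Gamma(\kappa,\,g\circ\kappa+s_1^N\theta)$. The series $s_1^{-N}(\hat g-g)\circ\kappa$ has no constant term, so we may substitute it for $\theta$. Comparing with $\theta=0$, we get
\[ [\beta\circ\kappa]=[\Gamma(\kappa,g\circ\kappa)], \]
and the right hand side converges. \qed

\subsection*{Proof of Proposition \ref{proB}}
If $\delta(0)\ne0$, then $V$ is smooth. So assume that $d=\ord\delta\geq1$. The set $V^\circ$ is smooth and dense in $V$. It is therefore enough to show that, for each neighborhood $\Omega$ of the origin, all points of $V^\circ$ close enough to the origin lie in the same connected component of $V^\circ\cap\Omega$. On $V^\circ$, the size of $u$ is comparable to $|z|^L/|\delta(z)|$.

Let $\mathbf v$ be a unit vector on which the homogeneous part of degree $d$ of $\delta$ does not vanish. For small $\eta,\rho>0$, the function $|\delta(z)|/|z|^d$ is bounded below on the connected set
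\[ \Sigma=\{t(\mathbf v+w)\colon 0<|t|<\rho,\ |w|\le\eta\}. \]
Since $L>d$, the graph over $\Sigma$ lies in $V^\circ\cap\Omega$ if $\rho$ is small.

Now take $(z^0,u^0)\in V^\circ$ near the origin, and consider the disc
\[ \{z^0+t\mathbf v\colon |t|\le|z^0|/\eta\}. \]
Its boundary lies in $\Sigma$. By the maximum principle, there is a path in the disc from $z^0$ to the boundary along which $|\delta|>|\delta(z^0)|/2$. On this path, $|z|$ and $|u|$ are at most fixed multiples of $|z^0|$ and $|u^0|$. So the graph over it stays in $V^\circ\cap\Omega$, and it joins $(z^0,u^0)$ to the graph over $\Sigma$. \qed

\section{A special class of Laurent series}\label{secseries}

We need norms for which division by $\delta$ and the solution of the linear equation $\omega\xi=f$ both cost only a fixed power of the radius.

Fix $\lambda_1,\dots,\lambda_m\in(1,2)$, linearly independent over $\mathbb Q$. Let $\K$ be the set of series $f=\sum_{\alpha\in\mathbb Z^m}f_\alpha z^\alpha$ that have, for each $R$, only finitely many nonzero terms with $\lambda\cdot\alpha\le R$. Put
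\[ \nu(f)=\min\{\lambda\cdot\alpha\colon f_\alpha\ne0\},\qquad \|f\|_r=\sum_\alpha|f_\alpha|\,r^{\lambda\cdot\alpha}\in[0,\infty]. \]
For vectors, we take the minimum of the valuations and the sum of the norms. The ring $\K$ is complete for the valuation $\nu$, and $\|\cdot\|_r$ is submultiplicative. We call $f$ \emph{convergent} if $\|f\|_r<\infty$ for some $r>0$. In that case
\begin{equation}\label{decay}
\|f\|_r=O(r^{\nu(f)})\quad\text{as }r\to0.
\end{equation}
On $\hO\subset\K$ this is the usual notion of convergence, and $\ord f\le\nu(f)\le2\ord f$.

Elements of positive valuation can be substituted in any formal power series. By \eqref{decay}, the result is convergent if the series and the elements are. A nonzero $f$ has a single term of least valuation, so $f=az^\alpha(1-g)$ with $\nu(g)>0$. Hence $\K$ is a field, and the convergent elements form a subfield.

The following is a form of Grauert's division theorem \cite{Gr}. Splittings of this type were used by Malgrange \cite{Ma} in his proof of the singular Frobenius theorem.

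\begin{lem}\label{split}
There are $c>0$ and a $\C$-linear map $\sigma\colon\K^q\to\hO^m$ such that $\omega\sigma\omega=\omega$ on $\hO^m$ and
\[ \nu(\sigma f)\ge\nu(f)-c,\qquad\|\sigma f\|_r\le r^{-c}\|f\|_r \]
for all $f\in\K^q$ and all $r$ smaller than a fixed constant.
\end{lem}

\begin{proof}
We let $\sigma$ vanish on the monomials that have a negative exponent, so it suffices to define it on $\hO^q$. Give the basis vectors $e_1,\dots,e_q$ weights in $(0,1)$, in such a way that the monomials $z^\alpha e_k$ have pairwise distinct weights. This changes $\nu$ by at most $1$, and $\|\cdot\|_r$ by a factor between $r$ and $1$. So we may use the modified valuation and norm.

The lowest monomials of the nonzero elements of $\omega\hO^m$ form a set that is stable under multiplication by the $z_i$. By Dickson's lemma, it consists of the multiples of finitely many monomials $n_1,\dots,n_l$. Choose $\eta_i$ such that $n_i$ is the lowest term of $\omega\eta_i$. After a truncation, the $\eta_i$ are polynomials.

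Define continuous linear operators $D$ and $R$ as follows. If a monomial is a multiple of some $n_i$, write it as $z^\alpha n_i$ with $i$ minimal and put
\[ D(z^\alpha n_i)=z^\alpha\eta_i,\qquad R(z^\alpha n_i)=z^\alpha(n_i-\omega\eta_i). \]
On the other monomials, let $D$ and $R$ vanish. The operator $R$ increases the valuation by at least a fixed positive amount. By \eqref{decay}, its norm is at most $1/2$ for small $r$. The operator $D$ lowers the valuation by at most a constant, and its norm is at most a fixed power of $1/r$. So $\sigma=D\sum_{j\ge0}R^j$ satisfies both estimates.

Finally,
\[ f-\omega\sigma f=(\id-R-\omega D)\sum_{j\geq 0}R^jf \]
contains no multiple of any $n_i$. If $f\in\omega\hO^m$, this difference also lies in $\omega\hO^m$, so it is zero.
\end{proof}

\section{Proof of Proposition \ref{proC}}\label{secC}

Let $\sigma$ and $c$ be given by Lemma \ref{split}. Put $N_1=N-c-1$, and choose $N_0$ so that $N\ge N_0$ implies
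\begin{equation}\label{N1}
N_1\ge c+2\nu(\delta)+4.
\end{equation}

We have $\nu(z_i^L/\delta)\geq L-2\ord\delta>0$. So the substitution $u_i=z_i^L/\delta$ defines a homomorphism $\C[[z,u]]\to\K$ that preserves convergence. It annihilates the ideal of $V$. Indeed, if $f$ vanishes on $V$, then by the Nullstellensatz a power of $\delta f$ lies in the ideal generated by the functions $\delta u_i-z_i^L$. The hypothesis therefore shows that
\[ \tau:=J(z,\hat\xi/\delta^2)\in\K^q \]
is convergent. Since $J(z,0)=0$, we also have $\nu(\delta^2\tau)\ge N$.

We study the equation
\begin{equation}\label{eqtau}
J(z,\xi/\delta^2)=\tau,\qquad \xi\in\mathcal E:=\{\xi\in\hO^m\colon\nu(\xi)\ge N_1\},
\end{equation}
of which $\hat\xi$ is a solution. Call a solution \emph{normalized} if $\xi=\sigma\omega\xi$. The proposition follows from the next two lemmas.

\begin{lem}
There is $Z\in\hT_\G$ of order at least $N_1/2$ such that $\exp(Z)\circ\hP-\id$ is a normalized solution of \eqref{eqtau}.
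\end{lem}

\begin{proof}
Starting from $\xi_0=\hat\xi$, define
\[ Z_k=\xi_k-\sigma\omega\xi_k,\qquad \id+\xi_{k+1}=\exp(-Z_k)\circ(\id+\xi_k). \]
We have $\omega Z_k=0$, that is, $Z_k\in\hT_\G$. We claim that $\xi_k$ solves \eqref{eqtau} and that $\nu(Z_k)\ge N_1+k$. This is true for $k=0$. Assume that it is true for $k$.

A partial derivative lowers $\nu$ by at most $2$. So Taylor's formula gives
\[ \xi_{k+1}=\xi_k-Z_k+\rho_k,\qquad\nu(\rho_k)\ge (N_1+k)+N_1-2. \]
In particular $\xi_{k+1}\in\mathcal E$. The operator $\id-\sigma\omega$ sends both $\xi_k$ and $Z_k$ to $Z_k$. Hence $Z_{k+1}=(\id-\sigma\omega)\rho_k$, and \eqref{N1} gives $\nu(Z_{k+1})\ge N_1+k+1$.

Now let $w_t=\exp(-tZ_k)\circ(\id+\xi_k)$. Each coefficient of $J(z,(w_t-z)/\delta^2)$ is a polynomial in $t$. These polynomials are constant by \eqref{dJ}, because $\omega(w_t)\,\partial_tw_t=-(\omega Z_k)\circ w_t=0$. So $\xi_{k+1}$ solves \eqref{eqtau}, and the claim is proved.

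It follows that $\xi_k$ tends, for the valuation $\nu$, to a normalized solution. The products $\exp(-Z_k)\circ\dots\circ\exp(-Z_0)$ tend to $\exp(Z)$ for some $Z\in\hT_\G$ of order at least $N_1/2$.
\end{proof}

\begin{lem}
A normalized solution of \eqref{eqtau} is convergent.
\end{lem}

\begin{proof}
Put $Q(\xi)=\delta^2J(z,\xi/\delta^2)-\omega\xi$, so that $Q(0)=0$. Since $\partial_vJ(z,0)=\omega(z)$, there is a holomorphic matrix $B(z,v,\tilde v)$ with $B(z,0,0)=0$ such that
\begin{equation}\label{lip}
Q(\xi)-Q(\eta)=B(z,\xi/\delta^2,\eta/\delta^2)\,(\xi-\eta),\qquad \xi,\eta\in\mathcal E.
\end{equation}
A normalized solution is a fixed point of
\[ \mathcal T(\xi)=\sigma\big(\delta^2\tau-Q(\xi)\big). \]
We have $\nu(\mathcal T(0))\ge N_1+1$. By \eqref{lip} and \eqref{N1},
\[ \nu\big(\mathcal T(\xi)-\mathcal T(\eta)\big)\ge\nu(\xi-\eta)+N_1-2\nu(\delta)-c\ge\nu(\xi-\eta)+1. \]
So $\mathcal T$ has a unique fixed point in $\mathcal E$, which is the coefficientwise limit of the iterates $\mathcal T^j(0)$.

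Since $\tau$ and $1/\delta$ are convergent, \eqref{decay} gives
\[ \|\mathcal T(0)\|_r=O(r^{N_1+1}),\qquad\|\delta^{-2}\|_r=O(r^{-2\nu(\delta)}). \]
If $\xi\in\mathcal E$ and $\|\xi\|_r\le r^{N_1}$, then \eqref{lip} yields
\[ \|\mathcal T(\xi)-\mathcal T(0)\|_r=O\big(r^{2N_1-2\nu(\delta)-c}\big)=O(r^{N_1+1}), \]
uniformly in $\xi$. Thus, for one small $r$, the map $\mathcal T$ preserves the ball $\|\xi\|_r\le r^{N_1}$. This ball contains all the iterates $\mathcal T^j(0)$, and so it contains their limit.
\end{proof}

This finishes the proof of Proposition \ref{proC} and of Theorem \ref{main}.

\section{Classification by holonomy}\label{sechol}

Throughout this section $D$ is a small disc centered at $0\in\C$, and $D^*=D\setminus\{0\}$. Convergence will be carried from the regular part of the separatrix to the singular point by the following remark, as in \cite{DL} and \cite{Ch}.

\begin{lem}\label{maxp}
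Let $P=\sum_jP_j(x)v^j\in\OO(D)[[v]]$. If $P$ is holomorphic near $(x_0,0)$ for every $x_0\in D^*$, then $P$ converges near the origin.
\end{lem}

\begin{proof}
By compactness and Cauchy's inequalities, $|P_j|\le K^{|j|+1}$ on a circle around $0$, for some $K$. The maximum principle gives the same bound inside it.
\end{proof}

\subsection{Arbitrary separatrices}\label{subsep}
A \emph{separatrix} of $\F$ is an irreducible germ of analytic set $S$ of dimension $p$ such that the complement $S^\circ$ of a proper analytic subset of $S$ is a connected open subset of a leaf. Let $\mathcal I$ be the ideal sheaf of $S$.

A \emph{formal equivalence along $S$} is given by holomorphic maps $\Phi_k$, $k\ge1$, that fix the origin and are defined on a common neighborhood $U$ of it, with $\Phi_{k+1}\equiv\Phi_k$ modulo $\mathcal I^k$. We require that their limit $\hP$, at each point $a\in S\cap U$, be a formal equivalence from $(\F,a)$ to $(\G,\Phi_1(a))$.

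For $a\in S^\circ$, let $f$ and $g$ be submersions that define $\F$ and $\G$ near $a$ and $\Phi_1(a)$, and that vanish at these points. Then $g\circ\hP$ is a power series in $f$ whose coefficients are holomorphic and constant along the plaque. So
\begin{equation}\label{psi}
g\circ\hP=\hat\psi\circ f
\end{equation}
along a neighborhood of $a$ in $S^\circ$, where $\hat\psi$ is a formal diffeomorphism of $(\C^q,0)$. By analytic continuation, $\hat\psi$ conjugates the holonomy representations. We call it the \emph{induced conjugacy}. Since $S^\circ$ is connected, its convergence does not depend on $a$.

\subsection*{Proof of Theorem \ref{thmsep}}
Replacing $\F$ by $(\Phi_2)_*\F$, we may assume that $\hP\equiv\id$ modulo $\mathcal I$. Take a holomorphic curve $\alpha\colon D\to S$ with $\alpha(0)=0$ and $\alpha(D^*)\subset S^\circ$. The points of $\alpha(D^*)$ are regular for $\G$, so there is a form $\omega$ adapted to $\alpha$. Shrink $D$ so that $\delta\circ\alpha$ does not vanish on $D^*$ and $J$ is defined near $\alpha(D)\times\{0\}$. The germ
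\[ \gamma(x,v)=\alpha(x)+\delta(\alpha(x))^2v,\qquad v\in\C^m, \]
has generic rank $m$. The pull-back of $\mathcal I$ by $\gamma$ is contained in the ideal generated by the functions $\delta(\alpha)^2v_i$. Hence
\[ \hP\circ\gamma=\alpha+\delta(\alpha)^2\hat v,\qquad\hat v\in\OO(D)[[v]]^m,\quad\hat v(x,0)=0. \]
Put $P=J(\alpha,\hat v)\in\OO(D)[[v]]^q$.

Let $x_0\in D^*$, and take $f$, $g$ and $\hat\psi$ as in \eqref{psi} at the point $\alpha(x_0)$. By \eqref{dJ}, the function $J(\alpha(x),v)$ is, near $(x_0,0)$, a holomorphic function $\Xi$ of $x$ and $g(\gamma(x,v))$. So $P=\Xi(x,\hat\psi\circ f\circ\gamma)$ is holomorphic near $(x_0,0)$. By Lemma \ref{maxp}, $P$ converges. Now \eqref{theta} gives
\[ \hP\circ\gamma=\Theta(\alpha,\hat v',P), \]
where $\hat v'$ denotes the first $p$ components of $\hat v$. Thus $\hP$ converges transversely on $\gamma$, and Theorem \ref{main} applies. \qed

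\subsection{Strong separatrices}
Let $X$ and $Y$ be the vector fields of two systems \eqref{system}, and let $\hP$ be a formal equivalence between their foliations that preserves $S$. It is only a power series at the origin. We show that it nevertheless acts on the holonomy.

Put $\pi(x,w)=(x,x^2w)$. After division by a unit, the pull-back of $X$ is
\[ \tilde X=x\partial_x+B^X(x,w)\,\partial_w,\qquad B^X(x,0)=0, \]
with $B^X$ holomorphic. Define $\tilde Y$ and $B^Y$ in the same way. The two components of $\hP\circ\pi$ have the form $x(b+O(x))$ and $x^2(\Lambda w+O(x))$, with $b\neq0$ and $\Lambda$ invertible. So $\hP\circ\pi=\pi\circ\tilde\Phi$ for a formal diffeomorphism $\tilde\Phi$, which preserves $\{w=0\}$ and takes $\tilde X$ to a multiple of $\tilde Y$. Write its first component as $bx\,e^{\hat g}$ with $\hat g(0)=0$, and put
\begin{equation}\label{slide}
\Psi(x,w)=\phi_{\tilde Y}^{-\hat g(x,w)}\big(\tilde\Phi(x,w)\big)=(bx,P(x,w)).
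\end{equation}
Then $d\Psi\cdot\tilde X$ is a multiple of $\tilde Y\circ\Psi$, and the first components show that the two are equal. That is,
\begin{equation}\label{eqP}
x\,\partial_xP+\partial_wP\cdot B^X(x,w)=B^Y(bx,P),\qquad P(x,0)=0.
\end{equation}
Let $P_l$ be the part of $P$ of degree $l$ in $w$, and let $B_1^X(x)$ and $B^Y_1(x)$ be the matrices of the parts of $B^X$ and $B^Y$ that are linear in $w$. We obtain
\begin{equation}\label{fuchs}
x\,\partial_xP_l+\partial_wP_l\cdot B_1^X(x)w-B_1^Y(bx)P_l=Q_l,
\end{equation}
where $Q_l$ is a polynomial in the coefficients of $P_1,\dots,P_{l-1}$. Its own coefficients are holomorphic on a disc $D$ that does not depend on $l$.

The system \eqref{fuchs} is linear, with a Fuchsian singularity at $0$. Its formal power series solutions converge, and they extend to $D$. By induction, $P\in\OO(D)[[w]]^n$. Integrating \eqref{eqP} jet by jet along a path in $D^*$ from $x_0$ to $x$, we get
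\begin{equation}\label{transport}
P(x,\cdot)=T^Y\circ P(x_0,\cdot)\circ(T^X)^{-1}.
\end{equation}
Here $T^X$ is the holonomy map of $\tilde X$ along the path, and $T^Y$ is that of $\tilde Y$ along $b$ times the path. So $P(x_0,\cdot)$ is invertible, and it conjugates the holonomies of $\tilde X$ and $\tilde Y$. The map $\pi$ identifies these with the holonomies of $X$ and $Y$. This is the \emph{induced conjugacy} of Theorem \ref{thmhol}.

\subsection*{Proof of Theorem \ref{thmhol}}
If $\hP$ converges, so does $P(x_0,\cdot)$. Conversely, suppose that $P(x_0,\cdot)$ converges. By \eqref{transport} and Lemma \ref{maxp}, $\Psi$ converges. The holomorphic germ
\[ \Gamma(x,w,t)=\pi\big(\phi^t_{\tilde Y}(\Psi(x,w))\big) \]
is tangent to the foliation of $Y$ in $t$, and $\hP\circ\pi=\Gamma(x,w,\hat g)$ by \eqref{slide}. So $\hP$ converges transversely on $\pi$. Theorem \ref{main} gives an analytic equivalence $\exp(Z)\circ\hP$, which preserves $S$ because $Z$ is a multiple of $Y$. \qed

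\subsection*{Proof of Corollary \ref{corhol}}
One implication is clear. For the other, let $\psi$ be an analytic conjugacy between the holonomies, both computed on $\{x=x_0\}$ with $x_0\in D^*$. By Theorem \ref{thmsep}, it is enough to construct a formal equivalence along $S$ that preserves $S$ and induces $\psi$.

A formal hypersurface $x=a(y)$, $a(0)=0$, is invariant by \eqref{system} if
\[ a+F(a,y)=da\cdot\big(Ay+G(a,y)\big). \]
In degree $l$, this expresses $a_l-da_l\cdot Ay$ in terms of $a_1,\dots,a_{l-1}$. The eigenvalues of this operator are the numbers $1-j\cdot\mu=1+R_{j+e_1;1}$ with $|j|=l$, and they are not zero. So $a$ exists.

The change of coordinates $\chi(x,y)=(x-a(y),y)$ acts on $\OO(D)[[y]]$. After division by a unit of this ring, it transforms the system into
\[ x\partial_x+B(x,y)\partial_y,\qquad B\in\OO(D)[[y]]^n,\quad B(x,0)=0,\quad\partial_yB(0,0)=A. \]
The holonomy maps of such a system along paths in $D^*$ are defined jet by jet. As in \eqref{psi}, $\chi$ induces a formal conjugacy of holonomies, and induced conjugacies are compatible with composition.

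Applying this to both systems, we obtain $\chi_X$, $B^X$ and $\chi_Y$, $B^Y$. The map $\psi$ becomes a formal conjugacy between the holonomies of the new systems. Take it as $P(x_0,\cdot)$, and define $P$ by \eqref{transport} with $b=1$. Since we start from a conjugacy, $P$ is single valued. So $P\in\OO(D^*)[[y]]^n$, and it satisfies \eqref{fuchs} with $y$ in place of $w$.

Suppose that $P_1,\dots,P_{l-1}$ are holomorphic at $0$. Then $P_l$ is a single valued solution of a Fuchsian system, so it is meromorphic. If it had a pole of order $k\geq1$, with leading coefficient $v(y)$, we would have
\[ dv\cdot Ay-Av=kv. \]
The eigenvalues of the operator on the left are the numbers $-R_{j;i}$ with $|j|=l$, so this is impossible. Thus $P\in\OO(D)[[y]]^n$. The same argument applies to the inverse of $P$ in the variables $y$. Therefore $\chi_Y^{-1}\circ(x,P)\circ\chi_X$ is a formal equivalence along $S$, and it induces $\psi$. \qed

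\section{An application of the convergence theorem}\label{secappl}

In this section we prove Theorem \ref{thmpsh}. If a formal equivalence is not essentially convergent, its transverse part diverges everywhere, by Theorem \ref{main}. We rescale the regions where the truncations of this part are small, in the spirit of the lemmas of Zalcman and Brody. The limit shape is invariant by the initial part of the foliation.

\subsection*{The growth of a divergent series}
Fix integers $N_k\to\infty$ and positive numbers $r_k\to0$. Let $E=\sum_{l\ge0}E_l(\zeta)\epsilon^l$ be a formal series whose coefficients are holomorphic vector functions on an open set. Define
\[ v_k^E=\log r_k+\max_{1\le l\le N_k}\frac1l\log|E_l|,\qquad u_E(a)=\inf_{\Omega}\ \limsup_{k\to\infty}\ \sup_\Omega v_k^E, \]
where $\Omega$ runs over the neighborhoods of $a$. Then $u_E(a)\in[-\infty,\infty]$ is also the infimum of the real numbers $c$ such that
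\begin{equation}\label{small}
\sum_{l=1}^{N_k}|E_l|\,(e^{-c}r_k)^l\longrightarrow0\quad\text{uniformly near }a.
\end{equation}
Indeed, \eqref{small} implies that $v_k^E\le c$ near $a$ for large $k$. Conversely, suppose that $v_k^E\le c'<c$ near $a$ for large $k$. Then the $l$-th term in \eqref{small} is at most $e^{-(c-c')l}$, and it tends to $0$ for fixed $l$, so \eqref{small} holds.

\begin{lem}\label{mono}
Let $T(\epsilon,\zeta)$ be holomorphic at $(0,a)$, put $b=T(0,a)$, and let $\Xi$ be holomorphic at $(0,a,E_0(b))$. If
\[ \tilde E(\epsilon,\zeta)=\Xi\big(\epsilon,\zeta,E(\epsilon,T(\epsilon,\zeta))\big), \]
then $u_{\tilde E}(a)\le u_E(b)$.
\end{lem}

\begin{proof}
Let $c>u_E(b)$. In the formula for $\tilde E$, replace $E$ by its truncation at order $N_k$. By \eqref{small}, for large $k$ the result is holomorphic for $|\epsilon|\le e^{-c}r_k$ and $\zeta$ in a fixed neighborhood of $a$, and it differs from $\tilde E_0$ by $o(1)$ there. Its coefficients up to order $N_k$ are those of $\tilde E$. By Cauchy's inequalities, $|\tilde E_l|(e^{-c}r_k)^l=o(1)$ uniformly for $1\le l\le N_k$. So $\tilde E$ satisfies \eqref{small} with any constant larger than $c$.
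\end{proof}

\subsection*{Proof of Theorem \ref{thmpsh}}
Let $\hP$ be a formal equivalence from $\F$ to $\G$ that is not essentially convergent. We construct $u$. Pulling $\G$ back by a high jet of $\hP$, we may assume that
\[ \hP_\epsilon(\zeta):=\epsilon^{-1}\cdot\hP(\epsilon\cdot\zeta)=\zeta+O(\epsilon)\in\C[\zeta][[\epsilon]]^m. \]
Let $X^i\in T_\F$ have initial part $H^i$. Then so does $\hP_*X^i\in\hT_\G$, and by approximation so does some $Y^i\in T_\G$. Pull these fields back by $\zeta\mapsto\epsilon\cdot\zeta$ and divide them by suitable powers of $\epsilon$. We get holomorphic families $X^i_\epsilon$ and $Y^i_\epsilon$, equal to $H^i$ for $\epsilon=0$.

Let $U$ be the set where the $H^i$ have rank $p$. Near $\{0\}\times U$, the two families span holomorphic families of regular foliations $\F_\epsilon$ and $\G_\epsilon$, with $\F_0=\G_0$. The series $\hP_\epsilon$ takes the first family to the second.

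\emph{Step 1: local representatives of the transverse part.}
The set $U$ is covered by the sets $U_\Delta=\{\Delta\neq0\}$, where $\Delta$ runs over the nonzero $p\times p$ minors of $(H^1,\dots,H^r)$. Fix one of them, say $\Delta=\det\mathcal M$, where $\mathcal M$ is formed by the components of $H^1,\dots,H^p$ along $p$ coordinates $\zeta'$. We look for $g=(g_1,\dots,g_p)$ such that
\begin{equation}\label{PsiD}
\Psi^\Delta(\epsilon,\zeta)=\phi_{Y^1_\epsilon}^{g_1}\circ\dots\circ\phi_{Y^p_\epsilon}^{g_p}\big(\hP_\epsilon(\zeta)\big)
\end{equation}
has the same coordinates $\zeta'$ as $\zeta$. This equation has the form
\[ \mathcal Mg+O(g^2)+O(\epsilon)=0, \]
with coefficients in $\C[\zeta]$. It has a unique solution $g\in\epsilon\,\OO(U_\Delta)[[\epsilon]]^p$.

Substitute $\epsilon=\Delta^2\eta$ and $g=\Delta h$, and multiply by $\Delta^{-2}\adj\mathcal M$. The equation becomes $h+O(h^2)+O(\eta)=0$, still with polynomial coefficients. So the coefficients $\Psi_l^\Delta$ of $\Psi^\Delta$ are such that $\Delta^{2l}\Psi^\Delta_l$ is a polynomial. By uniqueness,
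\begin{equation}\label{homog}
\Psi^\Delta(\epsilon,t\cdot\zeta)=t\cdot\Psi^\Delta(t\epsilon,\zeta),
\end{equation}
and hence the degree of this polynomial is $O(l)$.

\emph{Step 2: the limit.}
Let $K$ be a closed ball contained in all the $U_\Delta$, and put
\[ \frac1{r_k}=\max_\Delta\ \max_{1\le l\le k}\ \max_K|\Psi_l^\Delta|^{1/l}. \]
Suppose that this sequence is bounded. Then $\Psi^\Delta$ is holomorphic near $(0,a)$, where $a$ is the center of $K$. Solving \eqref{PsiD} for $\hP_\epsilon$, we see that $\hP$ converges transversely on the germ of $(\epsilon,\zeta)\mapsto\epsilon\cdot\zeta$ at $(0,a)$. This contradicts Theorem \ref{main}. So $r_k\to0$, and we take $N_k=k$.

The plurisubharmonic functions $v_k^{\Psi^\Delta}$ are at most $0$ on $K$. By the Bernstein--Walsh inequality, applied to the polynomials $\Delta^{2l}\Psi_l^\Delta$, they are locally uniformly bounded above on $U_\Delta$. We use the compactness theorem for such families and Hartogs' lemma \cite[Section 3.2]{Ho}. After passing to a subsequence, for each $\Delta$ these functions either converge in $L^1_{\rm loc}(U_\Delta)$ to a plurisubharmonic function, or tend locally uniformly to $-\infty$. In both cases the limit is the function $u_{\Psi^\Delta}$ defined by the subsequence. By the choice of $r_k$, at least one of the limits is not identically $-\infty$.

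\emph{Step 3: invariance.}
Near a point $a\in U$, choose holomorphic families of submersions $f_\epsilon$ and $\tilde f_\epsilon$ that define $\F_\epsilon$ and $\G_\epsilon$, with $f_0=\tilde f_0$. The series $\tilde f_\epsilon\circ\hP_\epsilon$ is a first integral of $\F_\epsilon$. So it equals $E(\epsilon,f_\epsilon(\zeta))$ for a series $E$ with holomorphic coefficients. The flows in \eqref{PsiD} preserve $\tilde f_\epsilon$. Thus, around any point $b\in U_\Delta$ close to $a$,
\[ \tilde f_\epsilon\big(\Psi^\Delta(\epsilon,\zeta)\big)=E\big(\epsilon,f_\epsilon(\zeta)\big). \]
Composing with a local section of $f_\epsilon$ through $b$, we express $E$ in terms of $\Psi^\Delta$ as in Lemma \ref{mono}. Since $(\zeta',\tilde f_\epsilon)$ is a coordinate system at $b$, we can also express $\Psi^\Delta$ in terms of $E$. Therefore
\[ u_{\Psi^\Delta}(b)=u_E(f_0(b)). \]

So the functions $u_{\Psi^\Delta}$ glue to a plurisubharmonic function $u\not\equiv-\infty$ on $U$, constant on the leaves of $\F_0$. It satisfies \eqref{loghom}, by \eqref{homog} and \eqref{small}. As $\C^m\setminus U$ has codimension at least two, $u$ extends to a plurisubharmonic function on $\C^m$. The extension keeps both properties, because plurisubharmonic functions that agree almost everywhere are equal. \qed

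\subsection*{An explicit criterion}
For foliations by curves, a single separatrix can rule out the function $u$. Let $H=(H_0,\dots,H_n)$ be a homogeneous vector field on $\C^{n+1}$ whose components have no common factor. In the coordinates $\zeta=(x,xy)$, it is proportional to
\begin{equation}\label{chart}
b(y)\,x\partial_x+W(y)\,\partial_y,\qquad b=H_0(1,y),\quad W_j=H_j(1,y)-y_jb.
\end{equation}

\begin{cor}
Suppose that there is a holomorphic germ of curve $\alpha(t)$ in $\C^n$, contained in no algebraic hypersurface, such that $\mu t\,\alpha'(t)=W(\alpha(t))$ with $\mu\ne0$ and $b(\alpha(0))/\mu\notin\mathbb R$. Then every holomorphic vector field with initial part $H$ defines a formally rigid foliation.
\end{cor}

\begin{proof}
Otherwise Theorem \ref{thmpsh} gives a function $u=\log|x|+\varphi(y)$, where $\varphi$ is a local potential of a closed positive current on $\mathbb P^n$. Let $y_0=\alpha(t_0)$ with $t_0$ small. The flow of \eqref{chart} along the segment of complex time from $0$ to $T=\pm2\pi i/\mu$ is defined for $y$ near $y_0$. It has the form $(x,y)\mapsto(\rho(y)x,h(y))$, with
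\[ h(y_0)=y_0,\qquad\rho(y_0)=e^{Tb(\alpha(0))}. \]
Choose the sign so that $|\rho(y_0)|<1$. The invariance of $u$ gives $\varphi\le\varphi\circ h-\kappa$ near $y_0$, for some $\kappa>0$. Let $\Lambda>1$ be a Lipschitz constant of $h$. Iterating as long as the orbit stays near $y_0$, we obtain
\[ \varphi(y)\le\frac{\kappa}{\log\Lambda}\log|y-y_0|+O(1). \]
So the current has a positive Lelong number at every point of the curve.

By the theorems of Siu \cite{Siu} and Chow, the points with Lelong number at least $1/k$ form a proper algebraic subset of $\mathbb P^n$. One of these sets contains uncountably many points of the curve, and so all of it. This is a contradiction.
\end{proof}

\begin{rem}
By a theorem of Coutinho and Pereira \cite{CP}, a very general foliation by curves of large degree on $\mathbb P^n$, $n\geq2$, has no proper invariant subvariety of positive dimension. When $W$ defines such a foliation, no nonconstant invariant curve lies in a hypersurface. One nonreal quotient $b(\alpha(0))/\mu$ then gives formal rigidity, whatever the arithmetic of the other eigenvalues.
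\end{rem}

\end{document}
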